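\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{\bf A short proof of the Boone--Higman theorem for lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A. M. W. Glass carried the Boone--Higman characterisation of groups with soluble word problem over to lattice-ordered groups. We give a short proof of his result:
\medskip

\noindent{\bf Theorem:} {\it The word problem of a finitely generated lattice-ordered group $G$ is soluble precisely when there are $\ell$-embeddings $G\to S\to H$ with $S$ an $\ell$-simple and $H$ a finitely presented lattice-ordered group.}
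\medskip

\noindent We build $S$ from wreath products, direct limits and lexicographic extensions. Their operations are given by formulas, so the word problem is solved by inspection. The lattice-ordered version of Higman's Embedding Theorem is applied once, and only its statement is needed.
\end{abstract}

\section{Introduction}

Solubility of the word problem for groups has an algebraic description, found in 1974:

\begin{theorem}[Boone--Higman \cite{BH}]\label{bh}
The word problem of a finitely generated group $G$ is soluble precisely when there are embeddings $G\to S\to H$ with $S$ a simple and $H$ a finitely presented group.
\end{theorem}

This note gives a new proof of its counterpart for lattice-ordered groups ($\ell$-groups):

\begin{theorem}[Glass \cite{G08}]\label{lbh}
The word problem of a finitely generated $\ell$-group $G$ is soluble precisely when there are $\ell$-embeddings $G\to S\to H$ with $S$ an $\ell$-simple and $H$ a finitely presented $\ell$-group.
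\end{theorem}

In both theorems the task is to construct $S$ while keeping the word problem soluble. An earlier embedding theorem then supplies $H$. For groups this is Higman's theorem \cite{Hi}, and for $\ell$-groups it is the following.

\begin{theorem}[Glass \cite{G06}]\label{lh}
An $\ell$-group given by finitely many generators and a recursively enumerable set of relations has an $\ell$-embedding into some finitely presented $\ell$-group.
\end{theorem}

Boone and Higman obtained $S$ from HNN-extensions. These are not generally available for $\ell$-groups, where amalgamation fails \cite{P}. The proof in \cite{G08} nevertheless adjoins elements that make all strictly positive elements conjugate. To control the resulting $\ell$-group, it reopens the proof of Theorem \ref{lh}, combines the permutation representation used there with Pierce's transfinite conjugacy construction \cite{P} on an uncountable chain, and adapts the diagram algorithm of Holland and McCleary \cite{HM79}. We know of no other proof. There are later theorems of this type for one-sided orderable groups \cite{BG,DS}, and the recent preprint \cite{OA} proves that one may take $S=H$ in Theorem \ref{bh}; the embeddings in those statements are not required to preserve lattice operations.

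Our proof needs none of this machinery. Apart from the statement of Theorem \ref{lh}, it quotes only textbook facts. Section 2 records these and proves the easy implication in Theorem \ref{lbh}. Section 3 extends Theorem \ref{lh} to computable $\ell$-groups. Sections 4 and 5 contain the main construction, and Section 6 iterates it to finish the proof.
\medskip

Here is the idea. As $\ell$-ideals are convex, $\ell$-simplicity does not require conjugacy of positive elements; inequalities are enough. Given $g>1$ in $G$, we adjoin a single element $t$ such that
\[
t^{-1}xt\leq g\qquad\text{for every }x\in G.
\]
To do so, let $G$ act computably on a chain so that $g$ moves some point $\alpha$. In any wreath product $K\wr G$ formed with this action, the copy of $K$ at $\alpha$ lies below $g$. Iterating the wreath product gives a $K$ with $K\cong K\wr G$, and so an $\ell$-embedding of $K$ into itself with image below $g$. In a direct limit this embedding becomes an automorphism, and in a lexicographic extension by $\langle t\rangle$ it becomes conjugation by $t$. (We do not recover the conjugacy of all strictly positive elements of $S$, which is a feature of the construction in \cite{G08} but no part of Theorem \ref{lbh}.)

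The ingredients are classical; what we add is their combination and the observation that it is effective. Forming $S$ as the union of a tower follows \cite{BH} and \cite{G08}. The group built in Section 5 is a wreath power extended by its shift, in the manner of P. Hall \cite{Ha}; for ordered wreath products see \cite{HM69} and \cite{G81}. The mapping torus of a self-embedding is also used, in a different setting, in \cite{OA}. Other sources are named where they are used.

\section{Background and notation}

We let $\N=\{0,1,2,\dots\}$, write permutations and homomorphisms on the right, and put $[x,y]=x^{-1}y^{-1}xy$. A general reference is \cite{G99}.

An {\it $\ell$-group} is a group with a lattice order that is invariant under multiplication on both sides. Because $x\wedge y=(x^{-1}\vee y^{-1})^{-1}$, it is enough to check that joins exist, and a map of $\ell$-groups that preserves products and joins is an {\it $\ell$-homomorphism}. If injective, it is an {\it $\ell$-embedding}. The element $|x|=x\vee x^{-1}$ satisfies $|x|>1$ whenever $x\neq1$. An {\it $\ell$-subgroup} is a subgroup closed under joins, and an {\it $\ell$-ideal} is a convex normal $\ell$-subgroup; the $\ell$-ideals are the kernels of $\ell$-homomorphisms. An $\ell$-group is {\it $\ell$-simple} if it has no proper non-trivial $\ell$-ideal.

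Words, presentations and word problems refer to the variety of $\ell$-groups, so words may involve $\vee$ and $\wedge$. By listing equational deductions, one can enumerate the words equal to $1$ in a finitely presented $\ell$-group, uniformly in the presentation. This is all that the easy implication requires; the argument is the usual one \cite{BH,G08}.

\begin{proof}[Proof of the easy implication in Theorem \ref{lbh}]
Let $G\subseteq S\subseteq H$ be as in the theorem, and express the finitely many generators of $G$ as words in those of $H$. We may suppose that $G$ is non-trivial and fix a word $v$ with $v\neq1$ in $G$. For a word $w$ in the generators of $G$, let $H_w$ be $H$ with the added relation $w=1$. If $w=1$ in $G$, then $H_w=H$, so $v\neq1$ in $H_w$. If $w\neq1$ in $G$, then the kernel of $H\to H_w$ meets $S$ in a non-trivial $\ell$-ideal and hence contains $S$, so $v=1$ in $H_w$. Now search simultaneously for deductions of $w=1$ in $H$ and of $v=1$ in $H_w$. Exactly one search succeeds, and this decides whether $w=1$.
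\end{proof}

\subsection{Actions on chains}

The order-preserving permutations of a chain (totally ordered set) $\Om$ form an $\ell$-group $A(\Om)$ under the pointwise order. By an {\it action} of an $\ell$-group $G$ on $\Om$ we mean an $\ell$-homomorphism $G\to A(\Om)$, not necessarily injective. Thus $\om(x\vee y)=\max\{\om x,\om y\}$. A convex $\ell$-subgroup $P$ of $G$ is {\it prime} if $x\wedge y=1$ implies that $x\in P$ or $y\in P$. We use three standard facts; see \cite{Ho} and \cite{G99}.

\begin{itemize}
\item[(F1)] For $u\geq1$, the set $u^{\perp}=\{x\in G:|x|\wedge u=1\}$ is a convex $\ell$-subgroup.
\item[(F2)] The right cosets of a prime subgroup $P$ form a chain, where $Px\leq Py$ means that $x\leq py$ for some $p\in P$. In it $P(x\vee y)=\max\{Px,Py\}$, and right multiplication is an action of $G$.
\item[(F3)] (Holland's theorem.) Every $\ell$-group has a faithful action on a chain.
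\end{itemize}

\subsection{Computable $\ell$-groups}

Call a set {\it computable} if its elements are named by a recursive set of codes, with repetitions allowed, and an algorithm decides whether two codes name the same element. A map between such sets is {\it computable} if an algorithm carries it out on codes. An $\ell$-group is computable if its underlying set and its operations are. A chain is computable if its underlying set is computable and its order is decidable, and an action is computable if $(\om,x)\mapsto\om x$ is. The elements of a computable $\ell$-group can be listed effectively. A finitely generated $\ell$-group with soluble word problem is computable, with words as codes.

\begin{lemma}\label{limit}
Let $K_0\to K_1\to\cdots$ be computable $\ell$-groups and computable $\ell$-embeddings, whose algorithms can be found effectively from the index. Then the direct limit is a computable $\ell$-group, and the natural map of each $K_n$ into it is a computable $\ell$-embedding.
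\end{lemma}

\begin{proof}
Name an element by an index $n$ and a code in $K_n$. To operate on two elements, or to test them for equality, move them into a common $K_n$ and work there. The test is correct because the maps are injective.
\end{proof}

\section{Theorem \ref{lh} for computable $\ell$-groups}

Our $S$ need not be finitely generated, so we require the following known consequence of Theorem \ref{lh} (see \cite[Sections 3 and 6]{G08}). We deduce it by the commutator device of B. H. and H. Neumann \cite{NN}.

\begin{lemma}\label{fp}
Every computable $\ell$-group $S$ has an $\ell$-embedding into a finitely presented $\ell$-group.
\end{lemma}

\begin{proof}
List $S$ effectively as $s_0,s_1,\dots$, and put $w_n=[b,c^nac^{-n}]$. Let $T$ be the $\ell$-group with generators $a,b,c$ and relations
\[
w_iw_j=w_k\ \text{ whenever }s_is_j=s_k,\qquad
w_i\vee w_j=w_k\ \text{ whenever }s_i\vee s_j=s_k.
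\]
These relations are recursively enumerable. If $s_i=s_k$, the second family gives $w_i=w_i\vee w_i=w_k$. So $s_n\mapsto w_n$ is a well-defined $\ell$-homomorphism $S\to T$, and by Theorem \ref{lh} it suffices to show that it is injective.

By (F3), let $S$ act faithfully on a chain $\Om$. Order $\Lambda=\Om\times\Z\times\Z$ lexicographically, reading from the right. Define $\hat a,\hat b,\hat c\in A(\Lambda)$ by
\begin{align*}
(\om,i,j)\hat a&=(\om s_j,i,j)\qquad(i,j\geq0),\\
(\om,i,0)\hat b&=(\om,i+1,0),\\
(\om,i,j)\hat c&=(\om,i,j+1),
\end{align*}
with $\hat a$ and $\hat b$ fixing all other points. The element $\hat c^n\hat a\hat c^{-n}$ changes only first coordinates. On $\Om\times\{(i,0)\}$ it acts as $s_n$ if $i\geq0$ and trivially if $i<0$. Hence $[\hat b,\hat c^n\hat a\hat c^{-n}]$ fixes every point with $j\neq0$, and on $\Om\times\{(i,0)\}$ it acts as $1$, $s_n$ or $s_n^{-1}s_n$ according as $i<0$, $i=0$ or $i>0$. That is, it acts as $s_n$ on $\Om\times\{(0,0)\}$ and trivially elsewhere. So $\hat a,\hat b,\hat c$ satisfy the relations of $T$, and the composite $S\to T\to A(\Lambda)$ is injective.
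\end{proof}

\section{A computable permutation representation}

We need a decidable prime subgroup that omits a given element. Minimal prime subgroups are classically described as the unions of the sets $u^\perp$, with $u$ running through an ultrafilter of strictly positive elements (see \cite{C} for minimal primes, and \cite{R} for the logical strength of Holland's theorem). Such an ultrafilter can be chosen greedily.

\begin{lemma}\label{action}
Let $G$ be a computable $\ell$-group and $1<g\in G$. Then $G$ has a computable action on a computable chain $\Om$ with a point $\alpha$ such that $\alpha g>\alpha$.
\end{lemma}

\begin{proof}
List $G$ effectively as $x_0,x_1,\dots$. Put $u_0=g$ and
\[
u_{n+1}=\begin{cases}
|x_n|\wedge u_n&\text{if }|x_n|\wedge u_n\neq1,\\
u_n&\text{otherwise.}
\end{cases}
\]
This sequence is computable, $u_0\geq u_1\geq\cdots$, and every $u_n>1$. By (F1), the ascending union $P=\bigcup_n u_n^{\perp}$ is a convex $\ell$-subgroup. It contains no $u_m$, since $u_m\wedge u_n=u_{\max\{m,n\}}\neq1$ for all $n$. In particular, $g\notin P$.

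If $|x_n|\wedge u_n=1$, then $x_n\in P$. Otherwise $|x_n|\geq u_{n+1}$, and $x_n\notin P$ by convexity. Thus membership of $P$ is decidable. It also follows that if $x,y\geq1$ lie outside $P$, then $x\wedge y\geq u_m>1$ for large $m$. So $P$ is prime.

Let $\Om$ be the chain of right cosets given by (F2), and name $Px$ by any code for $x$. We have $Px=Py$ if and only if $xy^{-1}\in P$, and $Px\leq Py$ if and only if $P(x\vee y)=Py$. So $\Om$ and the action are computable. Take $\alpha=P$.
\end{proof}

\section{Conjugating below a given element}

This section proves the main step.

\begin{proposition}\label{step}
Let $G$ be a computable $\ell$-group and $1<g\in G$. There are a computable $\ell$-embedding of $G$ into a computable $\ell$-group $G^{\dagger}$, and an element $t\in G^{\dagger}$, such that
\[
g^{-1}\leq t^{-1}xt\leq g\qquad\text{for all }x\in G.
\]
Algorithms for $G^{\dagger}$ and the embedding can be found effectively from algorithms for $G$ and a code for $g$.
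\end{proposition}

Fix $G$ and $g$, and take $\Om$ and $\alpha$ from Lemma \ref{action}. For an $\ell$-group $K$, the restricted wreath product $K\wr G$ is the group of pairs $(b,x)$, where $x\in G$ and $b:\Om\to K$ takes the value $1$ outside a finite set. The product is
\begin{equation}\label{product}
(b,x)(c,y)=\bigl(\om\mapsto b(\om)\,c(\om x),\ xy\bigr).
\end{equation}
Declare that
\begin{equation}\label{order}
(b,x)\leq(c,y)\iff x\leq y,\text{ and }b(\om)\leq c(\om)\text{ whenever }\om x=\om y.
\end{equation}
This construction is standard. We verify it because our action need not be faithful, and because we need the formula for joins.

\begin{lemma}\label{wreath}
The group $K\wr G$ is an $\ell$-group, with $(b,x)\vee(c,y)=(d,x\vee y)$, where
\begin{equation}\label{join}
d(\om)=\begin{cases}
b(\om)&\text{if }\om x>\om y,\\
c(\om)&\text{if }\om x<\om y,\\
b(\om)\vee c(\om)&\text{if }\om x=\om y.
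\end{cases}
\end{equation}
If $K$ is computable, then so is $K\wr G$.
\end{lemma}

\begin{proof}
The relation (\ref{order}) is reflexive and antisymmetric. It is transitive because $x\leq y\leq z$ and $\om x=\om z$ force $\om x=\om y=\om z$. Let $(b,x)\leq(c,y)$ and $(e,z)\in K\wr G$. If $\om zx=\om zy$, then $e(\om)b(\om z)\leq e(\om)c(\om z)$. If $\om xz=\om yz$, then $\om x=\om y$, and so $b(\om)e(\om x)\leq c(\om)e(\om y)$. Hence multiplication by $(e,z)$ on either side preserves the order.

For arbitrary $(b,x)$ and $(c,y)$, the pair $(d,x\vee y)$ is an upper bound by (\ref{order}). Let $(e,z)$ be another, so that $z\geq x\vee y$. If $\om z=\om(x\vee y)=\max\{\om x,\om y\}$, then (\ref{order}) gives $e(\om)\geq d(\om)$ in each of the three cases of (\ref{join}). So $(d,x\vee y)$ is the join.

Name $(b,x)$ by a code for $x$ and a finite table of the values $b(\om)\neq1$. Equality is decided by comparing tables and second coordinates. Products, inverses and joins are computed from (\ref{product}) and (\ref{join}); each needs only finitely many operations in $K$, $G$ and $\Om$.
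\end{proof}

\begin{lemma}\label{self}
There are a computable $\ell$-group $K$ and computable $\ell$-embeddings $G\to K$ and $\varphi:K\to K$ such that $k\varphi\leq g$ for all $k\in K$.
\end{lemma}

\begin{proof}
Put $K_0=\{1\}$ and $K_{n+1}=K_n\wr G$. By (\ref{product}) and (\ref{join}), an inclusion $M\subseteq M'$ of $\ell$-groups induces an inclusion $M\wr G\subseteq M'\wr G$ of $\ell$-groups. So the inclusion $K_0\subseteq K_1$ of the trivial subgroup yields, inductively, computable inclusions $K_n\subseteq K_{n+1}$. The union $K$ is computable by Lemmas \ref{wreath} and \ref{limit}. Identify $G$ with $K_1$; then $x\in G$ is the element $(1,x)$ of every $K_{n+1}$.

For $k\in K_n$, let $k_\alpha:\Om\to K_n$ take the value $k$ at $\alpha$ and $1$ elsewhere, and put
\[
k\varphi=(k_\alpha,1)\in K_{n+1}.
\]
By the definition of the inclusions, this does not depend on $n$. The map $\varphi$ is computable and injective, and it preserves products and joins by (\ref{product}) and (\ref{join}). Finally, $g$ moves $\alpha$, so $k_\alpha(\om)=1$ whenever $\om g=\om$. Since $1\leq g$, (\ref{order}) gives $(k_\alpha,1)\leq(1,g)$.
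\end{proof}

It remains to realise $\varphi$ by conjugation.

\begin{proof}[Proof of Proposition \ref{step}]
Let $L$ be the direct limit of
\[
K\xrightarrow{\ \varphi\ }K\xrightarrow{\ \varphi\ }K\xrightarrow{\ \varphi\ }\cdots,
\]
which is computable by Lemma \ref{limit}. Write $\langle k,n\rangle$ for the image of $k$ from the $n$th copy of $K$, so that $\langle k,n\rangle=\langle k\varphi,n+1\rangle$, and identify $k$ with $\langle k,0\rangle$. Then $\varphi$ extends to a computable $\ell$-automorphism $\sigma$ of $L$ with computable inverse:
\[
\langle k,n\rangle\sigma=\langle k\varphi,n\rangle,\qquad
\langle k,n\rangle\sigma^{-1}=\langle k,n+1\rangle.
\]

Let $G^{\dagger}$ be the semidirect product of $L$ by an infinite cyclic group $\langle t\rangle$, where $t^{-1}yt=y\sigma$ for $y\in L$. Each element is uniquely of the form $yt^i$ with $y\in L$ and $i\in\Z$, and
\[
(yt^i)(zt^j)=y\,(z\sigma^{-i})\,t^{i+j}.
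\]
Let $yt^i\leq zt^j$ mean that $i<j$, or that $i=j$ and $y\leq z$. This order is invariant on both sides because $\sigma$ is an order-automorphism. The join of $yt^i$ and $zt^j$ is the one with the larger exponent if $i\neq j$, and is $(y\vee z)t^i$ if $i=j$. So $G^{\dagger}$ is a computable $\ell$-group, and $G\subseteq K\subseteq L\subseteq G^{\dagger}$ are computable $\ell$-embeddings.

For $x\in G$ we have $t^{-1}xt=x\varphi\leq g$. Applying this to $x^{-1}$ gives $g^{-1}\leq t^{-1}xt$. Every algorithm here, and in Lemmas \ref{limit}, \ref{action}, \ref{wreath} and \ref{self}, was written down explicitly in terms of the given algorithms and the code for $g$. This proves the last assertion.
\end{proof}

\section{The proof of Theorem \ref{lbh}}

\begin{proof}
One implication was proved in Section 2. For the other, let $G$ be finitely generated with soluble word problem, and hence computable. We may suppose that $G$ is non-trivial, replacing it by $\Z$ otherwise.

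We define computable $\ell$-groups $G=G_0\subseteq G_1\subseteq\cdots$. Once $G_i$ is defined, let $x_{i,0},x_{i,1},\dots$ be the effective list of its elements obtained from its codes. Given $G_0,\dots,G_n$, write $n+1=2^i(2j+1)$. Then $i\leq n$, so $g=|x_{i,j}|$ is an element of $G_n$, and we can decide whether $g=1$. If so, put $G_{n+1}=G_n$. If not, let $G_{n+1}$ be the $\ell$-group $G_n^{\dagger}$ that Proposition \ref{step} provides for $G_n$ and $g$. By the last assertion of the proposition, the algorithms for $G_n$ and its inclusion in $G_{n+1}$ can be found effectively from $n$. So $S=\bigcup_nG_n$ is computable by Lemma \ref{limit}.

Let $N$ be an $\ell$-ideal of $S$ containing some $y\neq1$, and let $z\in S$. Choose $i$ with $y,z\in G_i$, and $j$ with $y=x_{i,j}$. The step with $n+1=2^i(2j+1)$ supplies $t\in S$ such that
\[
|y|^{-1}\leq t^{-1}zt\leq|y|.
\]
As $N$ is convex and normal, $z\in N$. Thus $S$ is $\ell$-simple. It contains $G$, and by Lemma \ref{fp} it has an $\ell$-embedding into a finitely presented $\ell$-group.
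\end{proof}

\end{document}
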